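\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
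\newcommand{\II}{\operatorname{II}}
\newcommand{\latt}[1]{{\langle{#1}\rangle}}
\def\div{\operatorname{div}}

\begin{document}

\title{The divisibility of the discriminant of polarized K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, in every degree, the first homology group of the moduli stack of smooth polarized K3 surfaces. It is cyclic of order $150$ in degree $2$, of order $4$ in degree $4$, of order $8$ in degree $8$, and of order $2$ otherwise. In degree at least $4$, this order divides the number of singular fibers of any Lefschetz fibration in K3 surfaces. We prove that for projective fibrations this is the only linear congruence between the number of singular fibers and the degree of the Hodge bundle. The proofs use Borcherds products and the root systems of the lattices in one genus.
\end{abstract}

\maketitle

\section{Introduction}

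A polarized K3 surface of degree $2d$ is a complex K3 surface $X$ with a primitive ample class $h$ of square $2d$. Such pairs form a smooth Deligne--Mumford stack $\cM_{2d}$ of dimension $19$. Allowing rational double points gives a larger stack $\cK_{2d}$, and the divisor $\Delta=\cK_{2d}\setminus \cM_{2d}$ is called the discriminant. Its degree on a complete one-parameter family counts the singular fibers.

The divisibility of a discriminant is a basic invariant of a moduli problem. It governs the abelian covers of the moduli stack, the torsion in its Picard group, and the congruences satisfied by the number of singular fibers. For curves the answer is classical. The first homology group of the moduli stack is $\ZZ/12$ for elliptic curves, $\ZZ/10$ in genus $2$, and zero in higher genus (see \cite{Mum67, Pow78}).

For K3 surfaces, the stacks that include the singular surfaces are well understood. Gritsenko, Hulek and Sankaran \cite{GHS09} showed that the monodromy group has abelianization $\ZZ/2$. The integral Picard group of $\cK_{2d}$ was computed by Di Lorenzo \cite{DL19} in degrees $4$, $6$, $8$, and by Di Lorenzo, Fringuelli and Vistoli \cite{DFV23} in general. To pass to $\cM_{2d}$, one has to know the integral class of $\Delta$. In degree $2$ the discriminant is the zero set of a Borcherds product \cite{BKPS98}, and $\Pic(\cM_2)=\ZZ/150$ by Arsie and Vistoli \cite{AV04}. Looijenga \cite{Loo03} proved that no such modular form exists for $d\geq 2$. As far as we know, the homology group has not been determined for general $d$. Our first result settles this problem.

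\begin{theorem}\label{th:H1}
For every $d\geq 1$, the group $H_1(\cM_{2d},\ZZ)$ is cyclic of order
\[
N_d=\begin{cases} 150, & d=1,\\ 4, & d=2,\\ 8, & d=4,\\ 2, & \text{otherwise.}\end{cases}
\]
\end{theorem}

By a \emph{Lefschetz fibration of degree $2d$} we mean a morphism $f:\cX\to C$ from a smooth projective threefold onto a smooth connected curve, together with a relatively ample line bundle, such that every fiber is a point of $\cK_{2d}$ and every singular fiber has a single node. We write $\delta(f)$ for the number of singular fibers and put $l(f)=\deg f_*\omega_{\cX/C}$. If $C$ has genus $g$, then
\[
\chi(\cO_\cX)=2-2g-l(f),\qquad e(\cX)=48-48g-\delta(f).
\]

Theorem \ref{th:H1} describes the congruences for $\delta$ that hold for all topological families over closed surfaces. Algebraic families could satisfy more, because a homology class on a moduli space need not be an integral combination of complete algebraic curves. Our second result shows that they do not, even when $l$ is taken into account.

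\begin{theorem}\label{th:fibrations}
Let $d\geq 2$. The pairs $(l(f),\delta(f))$ attached to the Lefschetz fibrations of degree $2d$ generate the group $\ZZ\oplus N_d\ZZ$. In particular, the greatest common divisor of the numbers of singular fibers is $4$ in degree $4$, is $8$ in degree $8$, and is $2$ in all other degrees $2d\geq 6$.
\end{theorem}

The two theorems have the following consequence for line bundles.

\begin{corollary}\label{cor:Pic}
The torsion subgroup of $\Pic(\cM_{2d})$ is cyclic of order $N_d$. For $d\geq 2$, the line bundle $\cO(\Delta)$ has an $n$-th root on $\cK_{2d}$ if and only if $n$ divides $N_d$.
\end{corollary}

Let us describe the proofs. The exceptional covers in degrees $2$, $4$ and $8$ are obtained by taking roots of three quasi pull-backs of the Borcherds form $\Phi_{12}$. These modular forms are not new (see \cite{BKPS98, GHS07}). In degree $4$, the resulting relation between divisors and the three test families that we use appear in Laza and O'Grady \cite{LO19}.

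The main task is to rule out any further divisibility for all $d$ at once. We fix one family over $\PP^1$ of K3 surfaces whose Picard lattices contain $U\oplus E_8(-1)$, and we vary the class $h$ in this lattice. Debarre and Macr\`i \cite{DM21} varied the polarization on a fixed family in a similar way to construct complete curves in $\cM_{2d}$. We take $h$ on the boundary of the nef cone, so that our curve lies inside the discriminant. A Borcherds product of weight $252$ then gives
\begin{equation}\label{eq:intro}
\deg\Delta=504-\#\{\text{roots of $U\oplus E_8(-1)$ orthogonal to $h$}\}.
\end{equation}
Up to sign, the lattices $h^\perp$ belong to the genus of $E_8\oplus\latt{2d}$. Thus a congruence for $\Delta$ forces a congruence between the numbers of roots of different lattices in one genus. The device of testing a global relation against the root systems of a whole genus is used in the classification of reflective lattices by Vinberg \cite{Vin72} and Wang \cite{Wan19}. Ten root systems and a short list of Fano threefolds suffice for our purpose. Finally, a moving lemma replaces the curves inside $\Delta$ by Lefschetz fibrations.

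The plan of the paper is the following. In \S\ref{sec:moduli} we fix notation and find generators of the homology group. In \S\ref{sec:roots} we construct the exceptional covers. In \S\ref{sec:curves} we construct the test curves and prove \eqref{eq:intro} and the moving lemma. The two theorems are proved in \S\ref{sec:proofs}, and Corollary \ref{cor:Pic} in \S\ref{sec:Pic}. We end with some questions in \S\ref{sec:open}.

\section{Lattices and moduli of K3 surfaces}\label{sec:moduli}

This section collects standard facts. General references are \cite{CS99} for lattices and \cite[Chapters 5 and 6]{Huy16} for K3 surfaces. The homology of a stack always means orbifold homology.

Let $U$ be the hyperbolic plane. The lattices $A_n$, $D_n$, $E_n$ are positive definite. In an indefinite or negative definite lattice, a \emph{root} is a vector of square $-2$. For an even lattice $T$ of signature $(2,n)$, let $\cD(T)$ be one of the two components of
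\[
\{[Z]\in\PP(T\otimes\CC): (Z,Z)=0,\ (Z,\overline{Z})>0\}.
\]
Let $\widetilde{\Orth}^+(T)$ be the group of isometries which preserve $\cD(T)$ and act trivially on $T^\vee/T$. We denote the tautological line bundle by $\lambda$, so that modular forms of weight $k$ are sections of $\lambda^k$. The \emph{mirror} of a root $r$ is the divisor $r^\perp\cap\cD(T)$.

We fix $d$, drop it from the notation, and put
\[
\Lambda=2U\oplus 2E_8(-1)\oplus\latt{-2d},\qquad \cD=\cD(\Lambda),\qquad \Gamma=\widetilde{\Orth}^+(\Lambda).
\]
A root $r\in\Lambda$ has \emph{divisor} $i\in\{1,2\}$ if $(r,\Lambda)=i\ZZ$. By the Eichler criterion \cite[\S 3]{GHS09}, the roots with a given divisor form one $\Gamma$-orbit. Roots of divisor $2$ exist only for $d\equiv 1 \bmod 4$. Let $\cH_i$ be the sum of the mirrors of the roots of divisor $i$, and let $\cD^\circ$ be the complement of all mirrors.

We use the Torelli theorem in the following form (see \cite{BW74, Mor83, DFV23}). The stack $\cK$ is smooth, its coarse space is $\Gamma\backslash\cD$, and $\cM=[\Gamma\backslash\cD^\circ]$ analytically. The Hodge bundle corresponds to $\lambda$. The Kuranishi space of the pair with period $z$ is the germ of $\cD/W_z$, where $W_z$ is generated by the reflections in the roots orthogonal to $z$. It maps submersively to the product of the versal deformation spaces of the singular points.

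It follows that $\Delta=\Delta_1+\Delta_2$, where $\Delta_i$ is irreducible or empty and pulls back to $2\cH_i$ on $\cD$. The smooth points of $\Delta$ are the surfaces with a single node. A morphism from a smooth complete connected curve to $\cK$ comes from a Lefschetz fibration exactly when it meets $\Delta$ transversally at smooth points.

Let $\gamma_i\in H_1(\cM,\ZZ)$ be the class of the boundary of a small disc transversal to $\Delta_i$. We put $\gamma_2=0$ if $\Delta_2$ is empty. The following result applies to $\Lambda$.

\begin{theorem}[Theorem 1.7 in \cite{GHS09}]\label{th:GHS}
Let $T$ be an even lattice containing $2U$ whose bilinear form has rank at least $6$ modulo $2$ and rank at least $5$ modulo $3$. Then the determinant identifies the abelianization of $\widetilde{\Orth}^+(T)$ with $\ZZ/2$.
\end{theorem}

\begin{lemma}\label{lem:generators}
The quotient of $H_1(\cM,\ZZ)$ by $\latt{2\gamma_1,2\gamma_2}$ is $\ZZ/2$. The class $\gamma_i$ maps to its generator whenever $\Delta_i\neq\emptyset$.
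\end{lemma}

\begin{proof}
There is an exact sequence $H_1(\cD^\circ,\ZZ)\to H_1(\cM,\ZZ)\to\Gamma^{\mathrm{ab}}\to 0$. Since $\cD$ is contractible and the mirrors are locally finite, the first group is generated by loops around mirrors. A loop around a component of $\cH_i$ maps to $2\gamma_i$. The monodromy along $\gamma_i$ is a reflection, and so has determinant $-1$. We conclude by Theorem \ref{th:GHS}.
\end{proof}

\section{Roots of Borcherds products}\label{sec:roots}

In this section we bound the order of $\gamma_1$ from below. The Borcherds form $\Phi_{12}$ has weight $12$ on $\cD(\II_{2,26})$, where $\II_{2,26}=2U\oplus 3E_8(-1)$, and its divisor is the sum of all mirrors \cite{Bor95}. Its quasi pull-backs are described as follows.

\begin{theorem}[see Theorem 1.2 in \cite{BKPS98} and \S 6 in \cite{GHS07}]\label{th:pullback}
Let $T\subset \II_{2,26}$ be a primitive sublattice of signature $(2,n)$ with $n\geq 3$, and suppose that $T^\perp$ has $2m$ roots. Then there is a modular form $\Psi_T$ of weight $12+m$ and character $\det$ for $\widetilde{\Orth}^+(T)$. Its divisor is $\sum r^\perp\cap\cD(T)$, the sum being over the pairs $\pm r$ of roots of $\II_{2,26}$ not contained in $T^\perp$.
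\end{theorem}

For example, $\II_{2,10}=2U\oplus E_8(-1)$ has orthogonal complement $2E_8(-1)$. We obtain a form $\Psi_{252}$ of weight $252$ whose divisor is the sum of the mirrors of $\II_{2,10}$.

We number the simple roots $\alpha_1,\dots,\alpha_8$ of $E_8$ as in Bourbaki. Thus $\alpha_1,\alpha_3,\alpha_4,\dots,\alpha_8$ form a chain and $\alpha_2$ is joined to $\alpha_4$. We write $\latt{\cdot,\cdot}$ for the positive form on $E_8$ and $\omega_i$ for the fundamental weights. The highest root is $\theta=\omega_8$, and we have
\begin{equation}\label{eq:weights}
\begin{array}{c|ccccc}
i&1&2&3&7&8\\ \hline
\latt{\omega_i,\omega_i}&4&8&14&6&2\\
\latt{\omega_i,\theta}&2&3&4&3&2
\end{array}
\end{equation}

\begin{proposition}\label{prop:lower}
If $n\gamma_1=0$, then $N_d$ divides $n$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:generators}, $n$ is even. We may therefore assume that $d=1$, $2$ or $4$. Put $q=N_d/2$. We embed $\Lambda$ in $\II_{2,26}$ by sending the generator of $\latt{-2d}$ to $\omega_8$, $\omega_1$ or $\omega_2$ in the third copy of $E_8(-1)$. The orthogonal complement is $K(-1)$, where $K$ is given below. The last column lists the numbers of vectors of norm less than $2$ in the non-zero classes of $K^\vee/K$.
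\[
\begin{array}{c|c|c|c|l}
d&q&K&\text{weight $k$ of }\Psi_\Lambda&\text{short vectors}\\ \hline
1&75&E_7&75&56\\
2&2&D_7&54&64,\ 14,\ 64\\
4&4&A_7&40&8,\ 28,\ 56,\ 0,\ 56,\ 28,\ 8
\end{array}
\]

A root which contributes to $\div\Psi_\Lambda$ has the form $v+\kappa$ with $v\in\Lambda^\vee$, $(v,v)<0$ and $\kappa\in K^\vee$. For fixed $v$, the vector $\kappa$ runs through the vectors of norm $2+(v,v)<2$ in one class of $K^\vee/K$. Norms within a class are congruent modulo $2$. Hence either there is no such $\kappa$, or $\kappa=0$ and $v$ is a root of $\Lambda$, or the number of such $\kappa$ is an entry of the last column.

For $d=2,4$ this gives $\div\Psi_\Lambda\equiv \cH_1 \bmod q$. For $d=1$, the non-zero class contributes only when $(v,v)=-1/2$, and then $2v$ is a root of divisor $2$. Thus $\div\Psi_\Lambda=\cH_1+57\cH_2$. In all three cases $q$ divides $k$, the order of $\Psi_\Lambda$ along $\cH_1$ is $1$ modulo $q$, and the restriction of $\div\Psi_\Lambda$ to $\cD^\circ$ equals $qE$ for a $\Gamma$-invariant divisor $E$.

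Consider the line bundle $\cP=\lambda^{k/q}(-E)$ on $\cM$. The invariant form $\Psi_\Lambda^2$ is a nowhere vanishing section of $\cP^{2q}$. Its $2q$-th roots define a character $\chi$ of $H_1(\cM,\ZZ)$. Along a loop around a general point of $\cH_1$, such a root is multiplied by $\exp(2\pi i/q)$. Thus $\chi(2\gamma_1)$ has order $q$, and $q$ divides $n/2$.
\end{proof}

\section{Construction of test curves}\label{sec:curves}

A \emph{test curve} is a morphism from a smooth complete connected curve to $\cK$. We denote by $l$, $\delta_1$, $\delta_2$ the degrees of the pull-backs of $\lambda$, $\cO(\Delta_1)$, $\cO(\Delta_2)$, and we put $\delta=\delta_1+\delta_2$. Let $G_d\subset\ZZ^2$ be the group generated by the pairs $(l,\delta)$ of Lefschetz fibrations of degree $2d$.

\begin{definition}
A test curve is \emph{admissible} if $(l,\delta)\in G_d$ and
\begin{equation}\label{eq:relation}
\delta_1\gamma_1+\delta_2\gamma_2=0\quad\text{in } H_1(\cM,\ZZ).
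\end{equation}
\end{definition}

A Lefschetz fibration is admissible, because the loops around its critical values bound the rest of the base.

\subsection{Pencils on Fano threefolds}

\begin{lemma}\label{lem:Fano}
Let $F$ be a smooth Fano threefold of Picard number $\rho\leq 4$ with $-K_F$ very ample. Let $h\in\Pic F$ be primitive and ample, with $-K_F\cdot h^2=2d$. Then a general anticanonical pencil gives a Lefschetz fibration of degree $2d$ with
\[
l=1,\qquad \delta_2=0,\qquad \delta=48-e(F)+(-K_F)^3.
\]
\end{lemma}

\begin{proof}
We use the theory of Lefschetz pencils as in \cite[Chapters 1--3]{Voi03}. Let $X$ be a smooth member, and let $\cX$ be the blow-up of the base curve. The lattice $\Pic F$ is primitive in $H^2(X,\ZZ)$, so $h|_X$ is primitive. As $-K_\cX$ is the class of a fiber, we have $l=1$. The base curve has Euler number $-(-K_F)^3$, whence $48-\delta=e(\cX)=e(F)-(-K_F)^3$.

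The vanishing cycles are conjugate under monodromy up to sign, and they generate the lattice $(\Pic F)^\perp\subset\Lambda$. If they had divisor $2$, all inner products in this lattice would be even. Its discriminant group would then need $22-\rho$ generators. But this group is isomorphic to the discriminant group of $\Pic F$, which needs at most $\rho$. Hence $\delta_2=0$.
\end{proof}

We apply the lemma to the threefolds in Table \ref{tab:Fano}. They occur in the lists of Iskovskikh and Mori--Mukai, and their anticanonical classes are very ample (see \cite{MM81} and \cite[Chapters 2 and 12]{IP99}). Here $Q$ is the quadric, $H$ is its hyperplane class, and $E$ is the exceptional divisor. The symbol $V_{2d}$ denotes an anticanonically embedded threefold of Picard number one, index one and degree $2d$.

\begin{table}[ht]
\caption{Anticanonical pencils}\label{tab:Fano}
\renewcommand\arraystretch{1.2}
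\small
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$F$ & $e(F)$ & $(-K_F)^3$ & $h$ & $d$ & $\delta$\\ \hline
$\PP^3$ & $4$ & $64$ & $-K_F/4$ & $2$ & $108$\\
$Q$ & $4$ & $54$ & $H$ & $3$ & $98$\\
$\PP^3$ blown up in a point & $6$ & $56$ & $-K_F/2$ & $7$ & $98$\\
$Q$ blown up in a conic & $6$ & $40$ & $H+a(H-E)$, $a\geq 1$ & $4a+3$ & $82$\\
$V_6$ & $-36$ & $6$ & $-K_F$ & $3$ & $90$\\
$V_8$ & $-24$ & $8$ & $-K_F$ & $4$ & $80$\\
$V_{10}$ & $-16$ & $10$ & $-K_F$ & $5$ & $74$\\
$V_{12}$ & $-10$ & $12$ & $-K_F$ & $6$ & $70$\\
$V_{16}$ & $-2$ & $16$ & $-K_F$ & $8$ & $66$\\
a cubic blown up in a line & $-4$ & $18$ & $-K_F$ & $9$ & $70$\\
$Q$ blown up in a sextic of genus $2$ & $2$ & $20$ & $-K_F$ & $10$ & $66$\\
$\PP^3$ blown up in a plane cubic and a general point & $6$ & $32$ & $-K_F$ & $16$ & $74$\\
$\PP^1\times\mathbb F_1$ blown up in $\{\mathrm{pt}\}\times(-1)$-curve & $10$ & $44$ & $-K_F$ & $22$ & $82$\\
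\hline
\end{tabular}
\end{table}

We need two more fibrations. The discriminants of plane sextics and of $(4,4)$-curves on $\PP^1\times\PP^1$ have degrees $75$ and $68$. Take the double covers of $\PP^1\times\PP^2$ and $(\PP^1)^3$ branched along general divisors of types $(2,6)$ and $(2,4,4)$, and project them to the first factor. We get Lefschetz fibrations with $l=1$, $\delta_2=0$ and
\begin{equation}\label{eq:double}
(d,\delta)=(1,150),\qquad (d,\delta)=(2,136).
\end{equation}

\subsection{Elliptic surfaces with a fiber of type \texorpdfstring{$\II^*$}{II*}}\label{sec:elliptic}

We consider the well-known family (see \cite{HU22})
\begin{align*}
y^2&=x^3+A(t)x+B(t),\\
A(t)&=a_4t^4+a_{10}t^3+a_{16}t^2+a_{22}t+a_{28},\\
B(t)&=t^7+a_{12}t^5+a_{18}t^4+a_{24}t^3+a_{30}t^2+a_{36}t+a_{42}.
\end{align*}
The group $\CC^*$ acts with weight $w$ on $a_w$ and with weights $6$, $14$, $21$ on $t$, $x$, $y$. The Weierstrass model is a K3 surface with rational double points unless $A$ and $B$ vanish to orders at least $4$ and $6$ at a common point. This excludes a surface in $\CC^{11}$, and we denote its complement by $\cA$.

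The fiber at $t=\infty$ always has type $\II^*$. Resolving its singular point gives a $\CC^*$-equivariant family over $\cA$. On each member, the zero section $s$ and the components $c_0,\dots,c_8$ of that fiber lie in the smooth locus and span $M=U\oplus E_8(-1)$. Let $e,f$ be the standard basis of $U$, with $f$ the fiber class. We can arrange that
\[
s=e-f,\qquad c_0=f+\theta,\qquad c_i=-\alpha_i\quad(1\leq i\leq 8).
\]
These ten vectors are the simple roots of the reflection group of $M$, and their chamber is contained in the closed positive cone \cite[Chapter 27]{CS99}.

Let $h=ke+af+v$, with $v\in E_8$, be a primitive vector of square $2d$ in the closed chamber. In coordinates,
\begin{equation}\label{eq:chamber}
d=ka-\tfrac12\latt{v,v},\quad (h,s)=a-k,\quad (h,c_0)=k-\latt{v,\theta},\quad (h,c_i)=\latt{v,\alpha_i},
\end{equation}
and the ten inner products are non-negative. The basis dual to the simple roots lies in the closed positive cone. Hence $h$ is a non-negative combination of the ten curves, and so it is nef and big on every member. The positive multiples of $h$ have no higher cohomology. We can therefore contract the curves orthogonal to $h$ in the whole family, and we obtain a morphism $[\cA/\CC^*]\to\cK$.

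Let $\cK'\subset\cK$ be the open substack of pairs which have no non-trivial symplectic automorphism. By Nikulin \cite{Nik79}, a symplectic automorphism of prime order of a K3 surface has a negative definite coinvariant lattice, which is primitive in the Picard lattice. This lattice is $E_8(-2)$ for order $2$, and it has rank at least $12$ for odd order. In particular, $\cK\setminus\cK'$ has codimension at least $8$.

\begin{lemma}\label{lem:symplectic}
The preimage of $\cK\setminus\cK'$ has codimension at least $2$ in $\cA$.
\end{lemma}

\begin{proof}
A K3 surface has countably many elliptic fibrations with a marked section and fiber of type $\II^*$. Each of them determines its equation up to $\CC^*$. Thus the period map on $\cA/\CC^*$ has countable fibers. It follows that a very general point of an invariant subvariety of codimension at most one has a Picard lattice $S$ of rank at most $11$. Since $M$ is unimodular of rank $10$, the group $S^\vee/S$ is cyclic.

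A symplectic automorphism would give a primitive sublattice $S_0\cong E_8(-2)$ of $S$. The restriction $S^\vee\to S_0^\vee$ is onto, and $S/S_0$ has at most three generators. So $S^\vee/S$ would map onto $(\ZZ/2)^5$, which is absurd.
\end{proof}

We now substitute for each $a_w$ a general binary form of degree $w$. The resulting curve avoids any given closed invariant subset of codimension at least $2$. By Lemma \ref{lem:symplectic}, we obtain a test curve
\[
C_h:\PP^1\longrightarrow \cK'.
\]
Let $P$ be the orthogonal complement of $h$ in $M$. The orthogonal complement of $M$ in the K3 lattice is $T=\II_{2,10}$, and $\Lambda=T\oplus P$. We write $2n_i$ for the number of roots of $P$ that have divisor $i$ in $\Lambda$.

\begin{proposition}\label{prop:degree}
The curve $C_h$ has $l=1$, $\delta_1=504-2n_1$ and $\delta_2=-2n_2$.
\end{proposition}

\begin{proof}
The form $dx\wedge dt/y$ has weight $14+6-21=-1$. So the Hodge bundle is $\cO_{\PP^1}(1)$.

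Let $r=u+p$, with $u\in T$ and $p\in P$, be a root whose mirror meets $\cD(T)$. If $u\neq 0$, then $u$ is orthogonal to a positive plane, so $(u,u)\leq -2$ and $p=0$. Thus $r$ is a root of $T$ or a root of $P$.

Let $\Gamma_T\subset\widetilde{\Orth}^+(T)$ be a torsion-free subgroup of finite index on which $\det$ is trivial. We let it act trivially on $P$, so that $\Gamma_T\subset\Gamma$. The roots of $T$ have divisor $1$, and their mirrors cut out $\div\Psi_{252}$ on $\cD(T)$. The mirror of a root $p\in P$ is the divisor of $Z\mapsto(Z,p)$, which is a $\Gamma_T$-invariant section of $\lambda^{-1}$ on $\cD$. We get $\Gamma_T$-equivariant isomorphisms
\[
\cO(\cH_1)|_{\cD(T)}\cong\lambda^{252-n_1},\qquad \cO(\cH_2)|_{\cD(T)}\cong\lambda^{-n_2}.
\]
The monodromy of our family fixes $M$. Hence its period map lifts to $\Gamma_T\backslash\cD(T)$ on a finite cover of $\PP^1$. Since $\Delta_i$ pulls back to $2\cH_i$, comparing degrees on this cover gives $\delta_1=2(252-n_1)l$ and $\delta_2=-2n_2l$.
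\end{proof}

As $h$ lies in the closed chamber, the root system of $P$ is generated by those of $s,c_0,\dots,c_8$ that are orthogonal to $h$. Table \ref{tab:roots} is therefore read off from \eqref{eq:weights} and \eqref{eq:chamber}. In each row, $a$ is any integer larger than $k$.

\begin{table}[ht]
\caption{The curves $C_h$ for $h=ke+af+v$ with $a>k$}\label{tab:roots}
\renewcommand\arraystretch{1.2}
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
\text{row}&k&v&d&\text{roots of }P&\delta\\ \hline
1&1&0&a\geq 2&E_8&264\\
2&2&\omega_1&2a-2\geq 4&D_8&392\\
3&2&\omega_8&2a-1\geq 5&E_7\oplus A_1&376\\
4&3&\omega_8&3a-1\geq 11&E_7&378\\
5&3&\omega_1&3a-2\geq 10&D_7&420\\
6&3&\omega_7&3a-3\geq 9&E_6\oplus A_2&426\\
7&4&\omega_7&4a-3\geq 17&E_6\oplus A_1&430\\
8&4&\omega_3&4a-7\geq 13&A_7\oplus A_1&446\\
9&5&\omega_7+\omega_8&5a-7\geq 23&E_6\oplus A_1&430\\
10&6&\omega_2+\omega_8&6a-8\geq 34&A_6&462\\
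\hline
\end{array}
\]
\end{table}

\begin{lemma}\label{lem:divisor}
We have $n_2=0$ in row $1$, and in rows $7$ and $8$ when $a$ is odd. For every $d\equiv 1\bmod 4$, there is a vector $h$ with $n_2=1$.
\end{lemma}

\begin{proof}
The image of $P$ in $M/2M$ is the hyperplane orthogonal to $h$. So a root $r\in P$ has divisor $2$ if and only if $r\equiv h\bmod 2M$. Such a root must span a component of type $A_1$. Row $1$ has no such component. In rows $7$ and $8$ this component is spanned by $c_8$ and $c_1$ respectively, and these are not congruent to $h$ when $a$ is odd.

For $d\equiv 1\bmod 4$ with $d\geq 5$, we use row $3$. Then $a$ is odd and $h\equiv c_0\bmod 2M$. For $d=1$ we take $h=e+f$. Then $P=E_8(-1)\oplus\ZZ s$.
\end{proof}

\subsection{Moving the curves out of the discriminant}

Every fiber over $C_h$ is singular in the cases above. To produce Lefschetz fibrations, we lift $C_h$ to a smooth variety with a small boundary and apply the classical method of moving a curve on a complete intersection surface.

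Let $Y$ be the moduli space of tuples $(X,h,\sigma_0,\sigma_1)$, where $(X,h)\in\cK'$ and $\sigma_0,\sigma_1\in H^0(X,\omega_X)$ are not both zero. These tuples have no non-trivial automorphisms. Hence $Y$ is smooth of dimension $21$ and comes with a smooth morphism to $\cK$. We keep the notation $\lambda$ and $\Delta$ on $Y$.

Let $R$ be the graded ring of modular forms for $\Gamma$. By Baily and Borel \cite{BB66}, $\Proj R$ compactifies $\Gamma\backslash\cD$ with a boundary of dimension one, and $\Spec R$ contains the quotient of the affine cone over $\cD$ as an open subset. Therefore $Y$ is an open subset of the projective variety
\[
\overline{Y}=\Proj R[u_0,u_1],\qquad \deg u_0=\deg u_1=1.
\]
Its complement consists of the locus $u_0=u_1=0$, the line on which all forms of positive weight vanish, and the points lying over the cusps or over $\cK\setminus\cK'$. Thus $\overline Y\setminus Y$ has codimension $2$.

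\begin{lemma}\label{lem:moving}
Let $C\subset Y$ be a smooth complete curve and let $m\geq 1$. There is a smooth complete connected curve in $Y$ which meets $\Delta$ transversally at smooth points, and whose invariants $(l,\delta)$ are congruent modulo $m$ to those of $C$.
\end{lemma}

\begin{proof}
Fix a projective embedding of $\overline Y$. Let $S$ be the intersection of $\overline Y$ with $19$ general hypersurfaces of large degree containing $C$. By Bertini's theorem, $S$ is an irreducible surface, $S\setminus Y$ is finite, and $S\cap Y$ is smooth away from $C$. It is also smooth along $C$. Indeed, the twisted conormal bundle of $C$ is globally generated of rank $20$, so $19$ general sections are independent at every point of $C$. Moreover, $S\not\subset\Delta$.

Thus $C$ is a Cartier divisor on $S$. For a large multiple $j$ of $m$, the line bundle $\cO_S(C)\otimes\cO_S(j)$ is very ample. A general member $C'$ is a smooth connected curve which lies in $Y$ and is not contained in $\Delta$. A general hyperplane section $C_0$ of $S$ also lies in $Y$. For every line bundle $\mathcal L$ on $Y$ we have
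\[
\deg\mathcal L|_{C'}=\deg\mathcal L|_C+j\deg\mathcal L|_{C_0}\equiv\deg\mathcal L|_C \bmod m,
\]
as one sees by extending $\mathcal L|_{S\cap Y}$ to a resolution of $S$.

We repeat the construction, starting from $C'$, and obtain a surface $S'$ and a curve $C''$. The set $C'\cap\Delta$ is finite. By Bertini's theorem away from $C'$, the surface $S'$ meets $\Delta$ transversally at smooth points, with finitely many exceptions. A general $C''$ avoids the exceptional points and is transversal to the curve $S'\cap\Delta$. It is the required curve.
\end{proof}

\begin{proposition}\label{prop:admissible}
Every curve $C_h$ is admissible.
\end{proposition}

\begin{proof}
A basis $\sigma_0,\sigma_1$ of $H^0(\PP^1,\cO(1))$ lifts $C_h$ to $Y$. The lift is an embedding, since the ratio $\sigma_0/\sigma_1$ is a coordinate on $\PP^1$.

We perturb this embedding to a smooth map which meets $\Delta$ transversally at smooth points. The signed number of its intersections with $\Delta_i$ is $\delta_i$. After removing small discs around these points, we obtain a surface with boundary that maps to $\cM$. This proves \eqref{eq:relation}.

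By Lemma \ref{lem:moving}, the pair $(l,\delta)$ lies in $G_d+m\ZZ^2$ for all $m\geq 1$. Its class in the finitely generated group $\ZZ^2/G_d$ is divisible by every $m$, and hence it is zero.
\end{proof}

\section{Determination of the congruences}\label{sec:proofs}

We now combine the lower bound of \S\ref{sec:roots} with the admissible curves of \S\ref{sec:curves}. Row numbers refer to Table \ref{tab:roots}.

\begin{lemma}\label{lem:even}
For every even $d\geq 6$, there is an admissible curve with $l=1$ and $\delta\equiv 2\bmod 4$.
\end{lemma}

\begin{proof}
For $d=6,8,10,16,22$ we use Table \ref{tab:Fano}, and for $d=28$ we use row $9$. The other values of $d$ are covered by rows $6$, $4$ and $10$, according as $d\equiv 0$, $2$ or $4 \bmod 6$.
\end{proof}

\subsection{The first homology group}

\begin{proof}[Proof of Theorem \ref{th:H1}]
If $d\equiv 1\bmod 4$, then Lemma \ref{lem:divisor} gives an admissible curve with $\delta_2=-2$ and $\delta_1$ even. So $2\gamma_2\in\latt{2\gamma_1}$ for every $d$. By Lemma \ref{lem:generators}, $H_1(\cM,\ZZ)$ is generated by $\gamma_1$. In view of Proposition \ref{prop:lower} and \eqref{eq:relation}, it remains to find admissible curves with $\delta_2=0$ whose values of $\delta$ have greatest common divisor $N_d$.

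For $d=1$ we have the value $150$ by \eqref{eq:double}. For $d\geq 2$, row $1$ gives the value $264=8\cdot 3\cdot 11$, and we distinguish the following cases.

\smallskip
\textbf{(1) $d=2$.} Table \ref{tab:Fano} and \eqref{eq:double} give $108$ and $136$. The greatest common divisor is $4$.

\smallskip
\textbf{(2) $d\geq 4$ is even.} Row $2$ gives $392$, and $\gcd(264,392)=8$. This settles $d=4$. For $d\geq 6$ we add the curve of Lemma \ref{lem:even}.

\smallskip
\textbf{(3) $d\equiv 3\bmod 4$.} Table \ref{tab:Fano} gives $98$ for $d=3$ and $82$ for $d\geq 7$.

\smallskip
\textbf{(4) $d\equiv 1\bmod 8$ and $d\geq 9$.} Table \ref{tab:Fano} gives $70$ for $d=9$. Row $7$ with $a$ odd gives $430$ for $d\geq 17$.

\smallskip
\textbf{(5) $d\equiv 5\bmod 8$.} Table \ref{tab:Fano} gives $74$ for $d=5$. Row $8$ with $a$ odd gives $446$ for $d\geq 13$.

\smallskip
Each of the numbers in (3)--(5) has greatest common divisor $2$ with $264$. All the curves used have $\delta_2=0$, either because $\Delta_2$ is empty or by Lemmas \ref{lem:Fano} and \ref{lem:divisor}.
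\end{proof}

\subsection{Projective Lefschetz fibrations}

\begin{proof}[Proof of Theorem \ref{th:fibrations}]
Let $d\geq 2$. If $\Delta_2\neq\emptyset$, then $N_d=2$ and $\gamma_2=\gamma_1$. Hence every Lefschetz fibration satisfies $\delta\gamma_1=0$, and $G_d\subset\ZZ\oplus N_d\ZZ$.

Conversely, all the curves constructed in \S\ref{sec:curves} have $l=1$, and $(1,264)\in G_d$ by row $1$. So it suffices to check that the differences $\delta-264$ have greatest common divisor $N_d$.

\smallskip
\textbf{(1) $d\leq 4$.} For $d=2$ the values $108$ and $136$ give the differences $-156$ and $-128$. For $d=3$ the values $98$ and $90$ give $-166$ and $-174$. For $d=4$ the values $392$ and $80$ give $128$ and $-184$. The greatest common divisors are $4$, $2$ and $8$.

\smallskip
\textbf{(2) $d\geq 6$ is even.} Row $2$ gives the difference $128$, and Lemma \ref{lem:even} gives a difference congruent to $2$ modulo $4$.

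\smallskip
\textbf{(3) $d\geq 5$ is odd.} Row $3$ gives the difference $112=16\cdot 7$. Cases (3)--(5) of the previous proof give a difference congruent to $2$ modulo $4$. It remains to find a difference prime to $7$. For $d=5$ and $d=7$, the values $74$ and $98$ give $-190$ and $-166$. For $d\geq 9$, one of rows $4$, $5$, $6$ applies and gives $114$, $156$ or $162$.
\end{proof}

\section{Application: torsion in the Picard group}\label{sec:Pic}

\begin{proof}[Proof of Corollary \ref{cor:Pic}]
By the Riemann existence theorem, $H^1_{\text{\'et}}(\cM,\mu_n)=\operatorname{Hom}(H_1(\cM,\ZZ),\mu_n)$. By Theorem \ref{th:H1}, the order of this group is bounded independently of $n$. The Kummer sequence then shows that the finitely generated free abelian group $\cO(\cM)^*/\CC^*$ is trivial. It also identifies the $n$-torsion of $\Pic(\cM)$ with $\operatorname{Hom}(\ZZ/N_d,\mu_n)$. This proves the first assertion.

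Let $d\geq 2$. If $\cO(\Delta)$ has an $n$-th root, then $n$ divides $\delta(f)$ for all $f$. So $n$ divides $N_d$ by Theorem \ref{th:fibrations}.

Conversely, there is a character which sends the loop around each component of $\Delta$ to $\exp(2\pi i/N_d)$. It is the monodromy of the $N_d$-th roots of a nowhere vanishing section of $\cP^{N_d}$, for some line bundle $\cP$ on $\cM$. We extend $\cP$ to the smooth stack $\cK$. The section then has order $1$ modulo $N_d$ along each component of $\Delta$. After twisting $\cP$ by multiples of these components, we obtain $\cP^{N_d}\cong\cO(\Delta)$.
\end{proof}

\section{Further remarks and open questions}\label{sec:open}

\begin{remark}
By Theorem \ref{th:fibrations}, a threefold with a Lefschetz fibration of degree $8$ has Euler number divisible by $8$. No assumption on the Picard lattices of the fibers is needed, so hyperelliptic, trigonal and unigonal fibers are allowed. In all degrees $2d\geq 10$, there are Lefschetz fibrations whose Euler number is $2$ modulo $4$.
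\end{remark}

\begin{remark}
The case $d=1$ is excluded from Theorem \ref{th:fibrations} because the two components of $\Delta$ then count differently. The divisor of the form of weight $75$ in \S\ref{sec:roots} gives the equality $\delta_1+57\delta_2=150\,l$. The curve $C_{e+f}$ has $(l,\delta_1,\delta_2)=(1,264,-2)$, in agreement with this relation.
\end{remark}

Our results suggest the following questions.
\begin{enumerate}
\item Theorem \ref{th:fibrations} determines the group generated by the pairs $(l,\delta)$. Which pairs actually occur? In particular, what is the least positive number of singular fibers in a given degree?
\item The stack $\cM_8$ has a connected cyclic \'etale cover of degree $8$. Does this cover parametrize a natural additional structure on K3 surfaces of degree $8$?
\item What is the first homology group of the moduli stack of ample $S$-polarized K3 surfaces, for a lattice $S$ of higher rank? The method of \S\ref{sec:elliptic} provides relations whenever $S$ embeds primitively in $U\oplus E_8(-1)$.
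\end{enumerate}

\end{document}
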